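\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\diff{\mathrm d}
\def\gd{\dot{\gamma}}
\def\sm{s_{\mathrm m}}
\def\D{{\cal D}}
\def\Dd{\Delta_{\mathrm d}}
\def\Dn{\Delta_{\mathrm n}}
\def\fm{f_{\mathrm{min}}}
\def\rc{r_{\mathrm c}}
\newcommand{\bm}[1]{\mbox{\boldmath{$#1$}}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title[The inverse-square spectrum of sheared colloids]{The inverse-square
spectrum of colloidal suspensions under shear flow: order and yield stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyama and Sasa observed in simulations that the structure factor of a sheared
colloidal suspension fluctuates with an $\omega^{-2}$ spectrum, and only in the
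ordered phase. We derive such laws from the Langevin equation and identify what
they measure. At any temperature, the cumulated structure factor of an infinite
system of finite viscosity has the spectral tail $\gd Q/\omega^2$, where $\gd$
is the shear rate. The coefficient $Q$ is an explicit static quantity. It is
positive if and only if the instantaneous scattering pattern has sharp peaks with
a wavevector component along the flow, peaks that we prove to be absent from
the time-averaged pattern. For the height of the first peak, an $\omega^{-2}$
law extending from the shear rate to microscopic frequencies requires a yield
stress. Conversely, in a finite system at low temperature, a yield stress
implies this law for the structure factor at most wavenumbers. The $1/f$ regime
seen below the shear rate is not derived.
\end{abstract}

\pacs{05.40.-a, 05.70.Fh, 83.80.Hj}

\maketitle

\section{Introduction}
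An equilibrium crystal is recognized by a static measurement: its structure
factor has Bragg peaks. When the material is made to flow, a transition between
ordered and disordered states may survive. The stationary distribution is then
unknown, however, and it is no longer clear which measurement detects the order.

Colloidal suspensions under shear flow are a convenient setting for this
question. Their structure can be followed in time by light scattering, and their
motion is described by a simple Langevin equation. Phase diagrams have been
obtained from Bragg intensities in experiments by Holmqvist et al.\
\cite{holmqvist} and in simulations by Butler and Harrowell \cite{butler}.

Miyama and Sasa \cite{ms08} proposed a dynamical criterion. They argued
heuristically that a sheared system cannot be a crystal, and they measured the
power spectrum of $\sm(t)$, the first maximum of the instantaneous structure
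factor, for $10^3$ Brownian particles. In the ordered phase the spectrum fell as
$\omega^{-2}$ above the shear rate $\gd$ and as $\omega^{-1}$ below it. In the
disordered phase it was flat. Later simulations found a diverging time scale
near the transition \cite{ms11}. To our knowledge, neither the spectrum nor the
absence of a crystal has been derived.

Three theoretical developments bear on the problem. First, Nakano, Minami and
Sasa \cite{nakano} found long-range order in a sheared two-dimensional $O(2)$
model. The Mermin--Wagner theorem, on which the argument of \cite{ms08} relies,
therefore cannot be taken for granted under shear. Second, Dechant
\cite{dechant} bounded the spectrum of an observable in a Langevin steady state
by a multiple of $\omega^{-2}$. His explicit coefficient contains the total
entropy production, which diverges in the thermodynamic limit and at zero
temperature. Third, Agostiniani, Rossi and Savar\'e \cite{ar17,ars26} proved,
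under conditions on the set of critical points, that a slowly driven gradient
flow dissipates energy only through jumps in the quasistatic limit. Jumps are a
familiar source of $\omega^{-2}$ spectra, but that limit theorem gives no
spectral estimate at a finite driving rate.

Our objective is to replace the numerical criterion of \cite{ms08} by theorems
for the same Langevin model. Section 2 introduces the model and two
preliminary estimates. Section 3 contains the results. Theorem 1 shows that the
time-averaged structure factor has no Bragg peak with a component along the
flow. Theorem 2, our main result, shows that the spectrum of the cumulated
structure factor detects exactly these hidden peaks: its tail is
$\gd Q/\omega^2$, with $Q>0$ if and only if they exist. Theorems 3 and 4 concern
the structure factor as measured in \cite{ms08}, whose $\omega^{-2}$ law turns
out to be governed by the yield stress. The final section states what remains
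open.

\section{Preliminaries}
We consider $N$ particles in a cubic cell of side $L$, at density
$\bar\rho=N/L^3$. The friction coefficient and the Boltzmann constant are set to
one. The positions obey
\begin{equation}
 \frac{\diff\bm{r}_i}{\diff t}=\bm{F}_i+\gd z_i\bm{e}_x+\bm{\xi}_i(t),\qquad
 \av{\xi_i^\alpha(t)\xi_j^\beta(t')}=2T\delta_{ij}\delta^{\alpha\beta}\delta(t-t').
\end{equation}
Here $F=(\bm{F}_1,\ldots,\bm{F}_N)=-\nabla H$ and $H=\sum_{i<j}U(r_{ij})$. The
symbols $\nabla$ and $|F|$ denote the gradient and the Euclidean norm in the $3N$
coordinates. We assume that $U(|\bm{r}|)$ is a $C^3$ function of $\bm{r}$ that
vanishes for $|\bm{r}|\ge\rc$, where $\rc<L/2$. The Yukawa potential of
\cite{ms08} has this form once it is smoothed at the cutoff and deep inside the
core.

The Lees--Edwards boundary conditions \cite{lees} are imposed by writing
\begin{equation}
 \bm{r}_i=L(\zeta_i^x+\gamma\zeta_i^z,\ \zeta_i^y,\ \zeta_i^z),\qquad
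 \gamma=\gamma_0+\gd t,
\end{equation}
with the reduced coordinates $\zeta$ defined modulo 1. The state of the system
consists of the positions and of $\gamma$ modulo 1. We write $\av{\cdots}$ for the
average in a stationary distribution of this state, in which $\gamma$ is
uniformly distributed. Let $\D=\partial/\partial\gamma$ at fixed $\zeta$. The
shear stress per particle and the corresponding viscosity are
\begin{equation}
 \tau=\av{\D H}/N,\qquad \mu=\tau/\gd .
\end{equation}
We speak of a yield stress if $\tau$ stays above a positive constant as
$\gd\to0$. Throughout, $w=\gd t$ is the strain accumulated in time $t$.

For $T>0$ the steady state has a positive density $P$. It satisfies
\begin{equation}
 \gd\D P+\nabla\cdot(\nu P)=0,\qquad \nu=F-u,\qquad u=T\nabla\ln P .
 \label{eq:fp}
\end{equation}
Hence $\av{\gd\D A+\nu\cdot\nabla A}=0$ for every Lipschitz function $A$ of the
state. The choice $A=\ln P$ gives $\av{\nu\cdot u}=0$. The choice $A=H$ and an
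integration by parts then give the standard relations \cite{seifert}
\begin{equation}
 \av{|\nu|^2}=N\gd\tau,\qquad \av{|u|^2}=T\av{\nabla^2H},\qquad
 \av{|F|^2}=\av{|\nu|^2}+\av{|u|^2}.
 \label{eq:diss}
\end{equation}
We also allow $T=0$, with any stationary distribution. In that case $u=0$,
$\nu=F$, and $\gd\D A+\nu\cdot\nabla A$ is read as the time derivative along the
trajectory.

The power spectrum $\tilde S_A(\omega)$ of an observable $A$ is the Fourier
transform of its autocovariance. It may contain lines, so we describe it by
\begin{eqnarray}
 G_A(t)=\av{(A(t)-A(0))^2}
  =\int\frac{\diff\omega}{\pi}(1-\cos\omega t)\tilde S_A(\omega),\\
 V_A(\lambda)=\int_{|\omega|\ge\lambda}\frac{\diff\omega}{2\pi}\tilde S_A(\omega).
\end{eqnarray}
Three facts connect these functions. First, averaging $1-\cos\omega t$ over $t$
gives
\begin{equation}
 V_A(\lambda)\le\frac{\lambda}{2}\int_0^{2/\lambda}\diff t\,G_A(t).
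 \label{eq:trunc}
\end{equation}
Second, if $G_A(t)/t\to a$ as $t\to0$, then $\lambda V_A(\lambda)\to a/\pi$ as
$\lambda\to\infty$. This is Pitman's Tauberian theorem \cite{pitman} for $a>0$,
and it follows from (\ref{eq:trunc}) for $a=0$. We express it as
$\tilde S_A\simeq a/\omega^2$.

Third, suppose that $G_A(t)\le C\gd t$ for all $t$ and that
$G_A(1/\lambda)\ge c\gd/\lambda$. Then $V_A(\lambda')\le C\gd/\lambda'$ for all
$\lambda'$, so frequencies outside the band $\lambda/B<|\omega|<B\lambda$
contribute at most $6C\gd/(B\lambda)$ to $G_A(1/\lambda)$. For $B=12C/c$, the
weight of the band is thus bounded above and below by multiples of $\gd/\lambda$.
This is what we mean by the $\omega^{-2}$ law at a finite frequency $\lambda$.

We next define the structure factors. A bounded potential does not strictly
forbid particles to pile up, so we discard the scattering from overlapping
cores. Fix an arbitrarily small length $a_0$, and let $d_j$ be the distance from
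particle $j$ to its nearest neighbour. Put $h_j=1$ for $d_j\ge a_0$ and $h_j=0$
for $d_j\le a_0/2$, with linear interpolation in between. All $h_j$ equal one
unless two centres are closer than $a_0$. The scattering amplitudes are
\begin{equation}
 \rho_{\bm{q}}=\frac1N\sum_jh_j\rme^{-\rmi\bm{q}\cdot\bm{r}_j},\qquad
 \bm{q}=\frac{2\pi}{L}(n_x,\ n_y,\ n_z-\gamma n_x),\qquad \bm{n}\in\mathbb Z^3 .
\end{equation}
A Bragg peak is a term with $|\rho_{\bm{q}}|^2$ of order one. At fixed $\bm{n}$
the phase $\bm{q}\cdot\bm{r}_j$ depends on $\zeta$ only, while
$\D\bm{q}=-q_x\bm{e}_z$. This is the usual advection of wavevectors \cite{onuki}.

The angle-averaged structure factor with a window of radius $R\le L/2$ is
\begin{equation}
 \hat s(k)=s_0(k)+\frac1N\sum_{i\ne j}h_ih_jW(r_{ij})\frac{\sin kr_{ij}}{kr_{ij}}.
 \label{eq:shat}
\end{equation}
Here $W(r)=\sin(\pi r/R)/(\pi r/R)$ for $r\le R$ and $W=0$ otherwise, and
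$s_0(k)$ is a background term independent of the configuration. We fix an
interval $J=[k_1,k_2]$ with $0<k_1<k_2$, for example one around the first peak,
and put $\sm=\max_{k\in J}\hat s(k)$. The choice $R=L/2$ is that of \cite{ms08}.

Until stated otherwise, $C$ denotes constants that depend only on $\bar\rho$,
$a_0$, $J$, $R$ and a wavenumber cutoff $K$. They do not depend on $N$, $T$,
$\gd$ or $U$. We call a Lipschitz function $A(\zeta,\gamma)$ \emph{regular with
constant $a$} if $|\D A|\le a$ and $|\nabla A|\le a/\sqrt N$.

\begin{lemma}
Let $A$ be regular with constant $a$ for $\gamma_0\le\gamma\le\gamma_0+w$. It may
depend on $\gamma_0$ and need not be periodic in $\gamma$. Then
$A(t)-A(0)=\Dd+\Dn$, where
\begin{equation}
 |\Dd|\le aY,\qquad \av{Y^2}^{1/2}\le(1+\sqrt\mu)w,\qquad
 \av{\Dn^2}\le2a^2Tt/N,
\end{equation}
and the random variable $Y$ does not depend on $A$.
\end{lemma}
\begin{proof}
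We use the forward--backward decomposition of Lyons and Zheng \cite{lyons}. Let
$T>0$ and let $A$ be smooth. Given $\gamma_0$, the process $\zeta(t)$ is a
diffusion with generator $(u+\nu)\cdot\nabla+T\nabla^2$. Its time reversal is a
diffusion with generator $(u-\nu)\cdot\nabla+T\nabla^2$ \cite{haussmann}. It\^o's
formula in the two directions gives
\begin{equation}
 \pm(A(t)-A(0))=\int_0^t\diff t'\,[\pm\gd\D A+(u\pm\nu)\cdot\nabla A+T\nabla^2A]+m_\pm ,
\end{equation}
where $\av{m_\pm^2}=2T\int_0^t\diff t'\av{|\nabla A|^2}$. Half the difference of
the two equations is the stated decomposition, with
\begin{equation}
 \Dd=\int_0^t\diff t'\,(\gd\D A+\nu\cdot\nabla A),\qquad \Dn=(m_+-m_-)/2 .
\end{equation}
Take $Y=w+N^{-1/2}\int_0^t\diff t'\,|\nu|$ and use (\ref{eq:diss}). Lipschitz
functions follow by mollification, since $P$ is a density. For $T=0$ the
statement is immediate, with $\Dn=0$.
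\end{proof}

\begin{lemma}
(i) $\sum_{|\bm{q}|\le K}|\rho_{\bm{q}}|^2\le C$.
(ii) Let $f_{\bm{n}}$ be constants with $|f_{\bm{n}}|\le1$, which vanish unless
$|\bm{q}|\le K$ throughout the strain interval considered. Then
$\sum_{\bm{n}}f_{\bm{n}}|\rho_{\bm{q}}|^2$ is regular with constant $C$.
(iii) So are $\sm$ and $\hat s(k)$ for $k\in J$.
\end{lemma}
\begin{proof}
Only particles with $d_j\ge a_0/2$ contribute, and they are at least $a_0/2$
apart. For such points the large sieve inequality \cite{montgomery} holds:
\begin{equation}
 \sum_{|\bm{q}|\le K}\Bigl|\sum_jc_j\rme^{-\rmi\bm{q}\cdot\bm{r}_j}\Bigr|^2
 \le CN\sum_j|c_j|^2 .
 \label{eq:sieve}
\end{equation}
To see this, replace the cutoff by the larger weight $\exp(1-q^2/K^2)$ and apply
Poisson summation. The result is $L^3$ times a quadratic form in $c_j$ whose
kernel is a periodized Gaussian of $\bm{r}_j-\bm{r}_l$. Its row sums are bounded
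because the points are separated. The choice $c_j=h_j/N$ proves (i).

Under an infinitesimal displacement $\delta r$ we have
$|\delta h_j|\le(2/a_0)(|\delta\bm{r}_j|+|\delta\bm{r}_{j'}|)$, where $j'$ is a
nearest neighbour of $j$. Moreover $\delta h_j=0$ unless $a_0/2\le d_j\le a_0$.
Each particle is the neighbour $j'$ of boundedly many such $j$, so
$\sum_j|\delta h_j|^2\le C|\delta r|^2$. We also have $|\D h_j|\le1$. Applying
(\ref{eq:sieve}) to each term of
$\delta h_j-\rmi h_j\bm{q}\cdot\delta\bm{r}_j$, and to $\D h_j$, gives
\begin{equation}
 \sum_{|\bm{q}|\le K}|\delta\rho_{\bm{q}}|^2\le\frac{C|\delta r|^2}{N},\qquad
 \sum_{|\bm{q}|\le K}|\D\rho_{\bm{q}}|^2\le C .
\end{equation}
Now (ii) follows from (i) and the Cauchy--Schwarz inequality.

In (\ref{eq:shat}), each contributing particle has boundedly many contributing
partners within distance $R$. Therefore $|\D\hat s|\le C$ and
$|\delta\hat s|\le(C/N)\sum_j(|\delta\bm{r}_j|+|\delta h_j|)\le C|\delta r|/\sqrt N$.
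These Lipschitz bounds survive the maximum over $k$.
\end{proof}

\section{Question and Result}
We first ask whether the time-averaged structure factor can have Bragg peaks.
For a Borel set $B$ of wavevectors, let $\ell(B)$ be the supremum of the lengths
of its intersections with lines parallel to $\bm{e}_z$.

\begin{theorem}
For every $N$, $T\ge0$, $\gd>0$ and $B\subset\{|\bm{q}|\le K\}$,
\begin{equation}
 \Bigl\langle\sum_{\bm{q}\in B}|q_x|\,|\rho_{\bm{q}}|^2\Bigr\rangle
 \le C(1+\sqrt\mu)\,\ell(B).
 \label{eq:nocrystal}
\end{equation}
\end{theorem}
\begin{proof}
Let $\chi(q)$ be a smooth cutoff with values in $[0,1]$, equal to 1 for $q\le K$
and to 0 for $q\ge2K$. Put
\begin{equation}
 \varphi(\bm{q})=\mathrm{sgn}(q_x)\chi(|\bm{q}|)\int_{-\infty}^{q_z}\diff q'\,
 \ind{(q_x,q_y,q')\in B}.
\end{equation}
Then $|\varphi|\le\ell(B)$, and $\D\varphi$ differs from
$-|q_x|\ind{\bm{q}\in B}$ by at most $C\ell(B)$. The observable
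$A=\sum_{\bm{q}}\varphi(\bm{q})|\rho_{\bm{q}}|^2$ is a Lipschitz function of the
state, so $\av{\gd\D A+\nu\cdot\nabla A}=0$. By lemma 2, the terms in which the
derivatives act on $|\rho_{\bm{q}}|^2$ are bounded by
$C\ell(B)(\gd+|\nu|/\sqrt N)$. Divide by $\gd$ and use (\ref{eq:diss}).
\end{proof}

By the thermodynamic limit we mean $N\to\infty$ at fixed $\bar\rho$, $T$ and
$\gd$, under the single assumption that the viscosity $\mu$ stays bounded. The
instantaneous scattering pattern is the random measure
$I_N=\sum_{\bm{q}}|\rho_{\bm{q}}|^2\delta_{\bm{q}}$. By lemma 2(i), it converges in
law along a subsequence to a random measure $I$, and we fix such a subsequence.
The bound (\ref{eq:nocrystal}) passes to $I$ for open sets $B$.

A spherical shell of thickness $\delta$ has $\ell\le C\sqrt\delta$, and a slab of
thickness $\delta$ normal to $\bm{e}_z$ has $\ell\le\delta$. Hence, \emph{outside
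the plane $q_x=0$, the averaged pattern $\av{I}$ gives no weight to any sphere
$|\bm{q}|=k$ or to any plane of constant $q_z$}. This is the precise form of the
claim in \cite{ms08} that there is no crystal under shear. The plane $q_x=0$,
which describes layers and strings along the flow, is not constrained.

Theorem 1 does not forbid sharp peaks in a single snapshot. It only prevents them
from staying at a fixed place. We call the steady state \emph{ordered} if, with
positive probability, there is a radius $k\in J$ such that $I$ gives positive
weight to $\{|\bm{q}|=k,\ q_x\ne0\}$. In other words, the instantaneous
angle-averaged structure factor has a Dirac peak that is not due to layers or
strings. The question is whether a power spectrum detects this order.

We consider the cumulated structure factor
\begin{equation}
 M(k)=\sum_{|\bm{q}|\le k}|\rho_{\bm{q}}|^2 ,
\end{equation}
which is the total intensity scattered inside the radius $k$. Let $G_M$ and
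$\tilde S_M$ be the integrals of $G_{M(k)}$ and $\tilde S_{M(k)}$ over $k\in J$.
Let $\bm{q}^w=\bm{q}-wq_x\bm{e}_z$ be the advected wavevector, and let
$v(\bm{q})=\D|\bm{q}|=-q_xq_z/|\bm{q}|$ be its radial velocity. Define
\begin{eqnarray}
 \beta(k,\bm{q})=\ind{|\bm{q}^w|\le k}-\ind{|\bm{q}|\le k},\qquad
 b(k)=\sum_{\bm{q}}\beta(k,\bm{q})|\rho_{\bm{q}}|^2,\\
 Q_N(w)=\frac1w\int_J\diff k\av{b(k)^2}.
\end{eqnarray}
The quantity $Q_N$ involves equal-time averages only.

\begin{theorem}
For every $N$, $T\ge0$, $\gd>0$ and $0<w\le1$, with $\epsilon=T/(N\gd)$,
\begin{equation}
 \fl -C\left[(1+\sqrt\mu)w+\sqrt\epsilon\,\right]\le\frac{G_M(t)}{\gd t}-Q_N(w)
 \le C\left[(1+\mu)w+\sqrt\epsilon+\epsilon\right].
 \label{eq:main}
\end{equation}
In the thermodynamic limit,
\begin{equation}
 \tilde S_M(\omega)\simeq\frac{\gd Q}{\omega^2},
 \label{eq:law}
\end{equation}
where, with $v=v(\bm{q})$ and $v'=v(\bm{q}')$,
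\begin{equation}
 \fl Q=\av{\int\!\!\int I(\diff\bm{q})I(\diff\bm{q}')\,
 \ind{|\bm{q}|=|\bm{q}'|\in J,\ vv'>0}\,\min(|v|,|v'|)} .
 \label{eq:Q}
\end{equation}
We have $Q>0$ if and only if the steady state is ordered.
\end{theorem}
\begin{proof}
Label the modes by $\bm{n}$, and let $\bm{q}$ be their wavevectors at time 0. Then
\begin{equation}
 \fl M(k,t)-M(k,0)=b(k)+\sum_{\bm{n}}\ind{|\bm{q}^w|\le k}
 \left(|\rho_{\bm{q}^w}(t)|^2-|\rho_{\bm{q}}(0)|^2\right),
\end{equation}
with $b(k)$ evaluated at time 0. Given $\gamma_0$, the weights in the last sum
are constants. They select modes whose wavenumber stays below $K=2k_2$ during the
whole interval. By lemmas 1 and 2, the sum equals $\Dd(k)+\Dn(k)$, where
$|\Dd(k)|\le CY$ for all $k$ and $\av{\Dn(k)^2}\le Cw\epsilon$.

Since $\int\diff k\,|\beta|\le w|q_x|$, lemma 2(i) gives $|b|\le C$ and
$\int_J\diff k\,|b|\le Cw$ in every configuration. Consequently
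\begin{eqnarray}
 \int_J\diff k\av{|b\Dd|}\le C(1+\sqrt\mu)w^2,\qquad
 \int_J\diff k\av{|b\Dn|}\le Cw\sqrt\epsilon,\\
 0\le\int_J\diff k\av{(\Dd+\Dn)^2}\le C(1+\mu)w^2+Cw\epsilon .
\end{eqnarray}
Expanding $(b+\Dd+\Dn)^2$ proves (\ref{eq:main}).

Next, $Q_N(w)$ is the average of the integral against $I_N\times I_N$ of
\begin{equation}
 \kappa_w(\bm{q},\bm{q}')=\frac1w\int_J\diff k\,\beta(k,\bm{q})\beta(k,\bm{q}').
\end{equation}
This kernel is continuous, is supported in $|\bm{q}|,|\bm{q}'|\le K$, and is
bounded by $K$. Hence $Q_N(w)$ converges to the same expression $Q_\infty(w)$
built from $I$. Along a further subsequence the spectra converge weakly, because
(\ref{eq:trunc}) and (\ref{eq:main}) bound their tails uniformly. The limit
satisfies
\begin{equation}
 \left|\frac{G_M(t)}{\gd t}-Q_\infty(w)\right|\le C(1+\sup_N\mu)\,w .
 \label{eq:limit}
\end{equation}

The function $\beta(\cdot,\bm{q})$ is, up to sign, the indicator of the interval
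between $|\bm{q}|$ and $|\bm{q}|+wv+O(w^2)$. For small $w$, two such intervals
are disjoint if $|\bm{q}|\ne|\bm{q}'|$ or $vv'<0$. Otherwise their overlap is
$w\min(|v|,|v'|)+O(w^2)$. Thus $\kappa_w$ tends to the integrand of (\ref{eq:Q})
as $w\to0$, except possibly on the spheres of radii $k_1$ and $k_2$. These do not
contribute, by theorem 1 and because $\beta=0$ when $q_x=0$. Dominated
convergence gives $Q_\infty(w)\to Q$. Therefore $G_M(t)/t\to\gd Q$, which is
(\ref{eq:law}).

Finally, the double integral in (\ref{eq:Q}) is positive exactly when some sphere
with radius in $J$ carries weight at which $v\ne0$. By theorem 1, $I$ almost
surely gives no weight to $\{q_z=0,\ q_x\ne0\}$. The condition $v\ne0$ may
therefore be replaced by $q_x\ne0$.
\end{proof}

Thus the coefficient of $\omega^{-2}$ is an exact order parameter. A ring formed
by one pair of peaks $\pm\bm{q}$, each of intensity $I_0$, contributes $4I_0^2|v|$
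to $Q$. The error in (\ref{eq:limit}) depends on time only through $\gd t$, so
frequencies are naturally measured in units of $\gd$, as found in \cite{ms08}.
The error is negligible for $\omega\gg(1+\mu)\gd/Q$. By contrast, if the pattern
has a bounded radial density, as in a fluid, then $b=O(w)$ and $G_M=O(w^2)$. The
tail weight is then at most that of an $\omega^{-3}$ spectrum.

We now turn to the peak height $\sm$. Unlike $M(k)$, it does not jump when a
Bragg peak drifts, so an $\omega^{-2}$ law for $\sm$ must have another origin.

\begin{theorem}
Let $A=\sm$, or $A=\hat s(k)$ with $k\in J$. For every $N$, $T\ge0$, $\gd>0$ and
$\lambda>0$,
\begin{equation}
 V_A(\lambda)\le C\left(\frac{\gd^2+\gd\tau}{\lambda^2}+\frac{T}{N\lambda}\right).
 \label{eq:bound}
\end{equation}
In particular, consider steady states with $\gd\to0$ for which
$V_A(\lambda_0)\ge c\gd^{\alpha-1}$, with fixed $\lambda_0,c>0$ and $1<\alpha<3$.
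If $T/N=o(\gd^{\alpha-1})$, then for some $c'>0$ and all small $\gd$,
\begin{equation}
 \tau\ge c'\gd^{\alpha-2}.
 \label{eq:exponent}
\end{equation}
\end{theorem}
\begin{proof}
Lemmas 1 and 2(iii) give $G_A(t)\le C[(\gd^2+\gd\tau)t^2+Tt/N]$, and
(\ref{eq:trunc}) then gives (\ref{eq:bound}). Set $\lambda=\lambda_0$. The terms
$\gd^2$ and $T/N$ are $o(\gd^{\alpha-1})$, so the term $\gd\tau$ must supply the
assumed lower bound.
\end{proof}

The hypothesis on $V_A(\lambda_0)$ describes a spectrum
$\tilde S_A\sim\gd^{-1}(\omega/\gd)^{-\alpha}$, which has variance of order one at
the shear rate and continues up to a microscopic frequency. The last term of
(\ref{eq:bound}) allows for the ordinary thermal tail, which is present in either
phase and is of order $1/N$. Inequality (\ref{eq:exponent}) has three
consequences. An exponent $\alpha<2$ is impossible if the stress is bounded. The
exponent $\alpha=2$ requires a yield stress. A Newtonian fluid admits no such law
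with $\alpha<3$.

Order alone is not sufficient here. At $T=0$, a simple cubic lattice with fixed
$\zeta$ is an exact solution, since the forces cancel by inversion symmetry. It
has $Q>0$ for suitable $J$. However $\tau=0$, so $G_{\sm}(t)\le C(\gd t)^2$.

We finally show that a yield stress is also sufficient at low temperature. From
now on $N$, $L$ and $U$ are fixed, and the constants may depend on them. We put
$h_j\equiv1$ and take $\rc\le R\le L/2$. We assume that $[0,\rc]$ is a finite
union of closed intervals, on each of which $U$ is the restriction of an analytic
function. The Yukawa potential with polynomial smoothing is an example. Nothing
is assumed about the critical points of $H$, which may be degenerate or
non-isolated.

\begin{theorem}
Let $0<\gd\le1$ and $0\le T\le\gd^2$.

(a) Every Lipschitz observable $A$, in particular $\sm$ and $\hat s(k)$, satisfies
$G_A(t)\le C_A\gd t$ for all $t>0$.

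(b) For any $\tau_0>0$ and $\varepsilon>0$ there is $c>0$ with the following
property. If $\tau\ge\tau_0$ and $1\le t\le c/\gd$, then
$G_{\hat s(k)}(t)\ge c\gd t$ for all $k\in J$ outside a set of length at most
$\varepsilon$. This set may depend on $t$ and on the steady state.
\end{theorem}

In particular, $\int_J\diff k\,\tilde S_{\hat s(k)}$ obeys the $\omega^{-2}$ law
for $\gd/c\le\omega\le1$, however narrow $J$ is. Conversely, lemma 1 gives
$G_{\hat s(k)}(1)\le C(\gd^2+\gd\tau)$ when $T\le\gd^2$. In this regime,
therefore, \emph{the law holds as $\gd\to0$ if and only if there is a yield
stress}.

Both parts of theorem 4 follow from one estimate, which says that the system
spends little time under a small but appreciable force.

\begin{lemma}
For every $t>0$ and $\gd>0$ there is a set of strains $Z\subset[0,1]$, consisting
of at most $C$ intervals and points of total length at most $Cw$, such that
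\begin{equation}
 \av{\ind{\gamma\notin Z}\min(|F|,t|F|^2)}\le C(\gd+tT).
 \label{eq:key}
\end{equation}
\end{lemma}

The proof uses the following facts about functions definable in the o-minimal
structure $\mathbb R_{\mathrm{an,exp}}$ \cite{dries}. The class is closed under
algebraic operations, composition, differentiation, and suprema and infima. A
definable function is $C^1$ outside a definable set of lower dimension. From a
definable family of nonempty sets one can choose a point definably. In a
definable family of subsets of $\mathbb R$, or of functions on $\mathbb R$, the
number of components, or of intervals of continuity and monotonicity, is
uniformly bounded. A uniformly bounded definable family of such functions
therefore has uniformly bounded variation.

We also use the theorem of Comte, Lion and Rolin \cite{clr}: the volume of the
members of a globally subanalytic family is a definable function of the
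parameters. Under our assumption on $U$, both $H$ and $|F|$ are globally
subanalytic in $(\zeta,\gamma)\in[0,1]^{3N+1}$.

The first step below is the talweg argument of Kurdyka and D'Acunto
\cite{kurdyka,dacunto} for autonomous gradient flows. The second adapts an idea of
Daniilidis and Drusvyatskiy \cite{daniilidis}. The truncation at $t$ is what
makes them applicable to a driven flow.

\medskip
\begin{proof}
Let $\fm(E,\gamma)$ be the minimum of $|F|$ on the level set $H=E$ at strain
$\gamma$. Put $p(E,\gamma)=\min(t,1/\fm)$, with $p=0$ if the level set is empty,
and define
\begin{equation}
 \Psi(\zeta,\gamma)=\int_{-\infty}^{H(\zeta,\gamma)}\diff E\,p(E,\gamma).
\end{equation}
This function is definable. We treat $t$ and $w$ as parameters of definable
families, so the constants below do not depend on them. Choose a minimizer
$\zeta(E)$ of $|F|$ definably. Differentiating $H(\zeta(E),\gamma)=E$ gives
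$1/\fm\le C|\zeta'(E)|$ for all but finitely many $E$. The curve $\zeta(E)$ has
bounded variation, so $0\le\Psi\le C$. Moreover $\Psi$ is Lipschitz in $\zeta$,
uniformly in $\gamma$, and $\nabla\Psi=-pF$ almost everywhere.

Second, we control the dependence on strain. Let
\begin{equation}
 g(\gamma)=\min\left(\frac1w,\ \sup_\zeta\frac{|\D\Psi|}{1+|\nabla\Psi|}\right),
\end{equation}
where the supremum is over the points near which $\Psi$ is $C^1$. Such points
exist for all but finitely many $\gamma$. Choose definably a point
$\zeta(\gamma)$ among them at which the ratio is at least $g/2$, and write
$\psi(\gamma)=\Psi(\zeta(\gamma),\gamma)$. The chain rule gives
$|\D\Psi|\le|\psi'|+C|\nabla\Psi||\zeta'|$ along this curve. Hence
$g\le2|\psi'|+C|\zeta'|$. Both $\psi$ and $\zeta$ are bounded and definable, so
\begin{equation}
 \int_0^1\diff\gamma\,g(\gamma)\le C .
\end{equation}

If $\Psi(\zeta,\cdot)$ is discontinuous at some strain, the same is true for all
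nearby $\zeta$, by the Lipschitz property. The discontinuity set has dimension at
most $3N$, so this happens at no more than $C$ strains. Let $Z$ consist of these
strains, the points 0 and 1, and the set where $g=1/w$. It has the stated size.
On each complementary interval $\Psi$ is Lipschitz, with $wg\le1$ and
$|\D\Psi|\le g(1+p|F|)$ almost everywhere.

Third, let $T>0$. Multiply (\ref{eq:fp}) by $\Psi$ and integrate over $\zeta$ and
over these intervals. The boundary terms total at most $C\gd$. Since $\nu=F-u$,
\begin{equation}
 \av{\ind{\gamma\notin Z}p|F|^2}\le C\gd
 +\av{\ind{\gamma\notin Z}\left(pF\cdot u+\gd g+\gd gp|F|\right)} .
\end{equation}
Using $p\le t$ and $t\gd g\le1$, we have
\begin{equation}
 pF\cdot u\le\frac{p|F|^2}{4}+t|u|^2,\qquad
 \gd gp|F|\le\frac{p|F|^2}{4}+\gd g .
\end{equation}
By (\ref{eq:diss}), $\av{|u|^2}\le CT$. Hence
$\av{\ind{\gamma\notin Z}p|F|^2}\le C(\gd+tT)$. As $\fm\le|F|$, we have
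$p|F|^2\ge\min(|F|,t|F|^2)$, and (\ref{eq:key}) follows.

For $T=0$, the same calculation applies to any smooth density transported by the
flow from $\gamma=0$ to $\gamma=1$. Concentrating the initial density at a point
gives (\ref{eq:key}) for the average over one period of any trajectory, and hence
for any stationary distribution.
\end{proof}

\noindent\textit{Proof of theorem 4.}
(a) Since $A$ is bounded, we may assume $w\le1$. The strain interval
$[\gamma_0,\gamma_0+w]$ meets $Z$ modulo 1 with probability at most $Cw$, so this
event contributes at most $Cw$ to $G_A$. On the complementary event put
\begin{equation}
 Y_1=\int_0^t\diff t'\,\ind{\gamma\notin Z}\min(|F|,t|F|^2).
\end{equation}
The times with $|F|\ge1/t$ contribute at most $Y_1$ to $\int_0^t\diff t'|F|$. The
other times contribute at most $\sqrt{Y_1}$, by the Cauchy--Schwarz inequality.
Therefore $\min(1,\int_0^t\diff t'|F|)^2\le4Y_1$. The displacement of $\zeta$ is
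bounded by $C\int_0^t\diff t'|F|$ plus a noise term of mean square at most $CTt$.
By lemma 3,
\begin{equation}
 G_A(t)\le C\left(w+\av{Y_1}+Tt\right)\le C(w+t^2T+Tt)\le Cw .
\end{equation}

(b) We first show that forces of order one occur. Apply lemma 3 with $1/\delta$
in place of $t$, and bound $|F|^2$ by $\delta^2$ on $Z$. This gives
\begin{equation}
 \av{|F|^2\ind{|F|<\delta}}\le C(\delta\gd+T).
\end{equation}
The condition $1\le t\le c/\gd$ makes $\gd$ as small as we wish. We can thus fix
$\delta$ so that the right-hand side is at most $N\gd\tau_0/2$. By
(\ref{eq:diss}), $\av{|F|^2}\ge N\gd\tau_0$. The observable $e=|F|^2$ therefore
satisfies $\av{e^2}\ge c_1\gd$, where $c_1=\delta^2N\tau_0/2$.

These forces last for a time of order one. Indeed, $e$ is Lipschitz and
$\tau\le C$, so lemma 1 gives $G_e(t')\le C\gd(t'+t'^2)$. There is then a
constant $t_0\le1$ such that
\begin{equation}
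 \av{e(0)e(t')}=\av{e^2}-G_e(t')/2\ge c_1\gd/2\qquad\mbox{for }0\le t'\le t_0 .
\end{equation}
Put $\Theta=\int_0^t\diff t'\,e$. Since $e\ge0$ and $t\ge t_0$, we obtain
$\av{\Theta^2}\ge c_1t_0w/2$. On the other hand, $\av{\Theta}\le Cw$ by
(\ref{eq:diss}).

Next we pass to the energy change $\Delta H=H(t)-H(0)$. By It\^o's formula,
\begin{equation}
 \Delta H=-\Theta+\int_0^t\diff t'\,(\gd\D H+T\nabla^2H)+m,
\end{equation}
where $\av{m^2}=2Tt\av{|F|^2}\le CTw$. Because $T\le\gd\le w$, the last two terms
have root mean square at most $Cw$. For small enough $c$ it follows that
$\av{(\Delta H)^2}\ge c_2w$ and $\av{|\Delta H|}\le Cw$. Now
$(\Delta H)^2\le E_0|\Delta H|+C\ind{|\Delta H|\ge E_0}$ for any $E_0>0$. Taking
$E_0$ small, we find
\begin{equation}
 \mathrm{Prob}(|\Delta H|\ge E_0)\ge c_3w .
 \label{eq:drops}
\end{equation}

It remains to see that these energy changes are visible in $\hat s$. For two
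states, the difference $\Delta\hat s(k)$ is an entire function of $k$. The
functions $\sin(kr)/(kr)$ with distinct $r\ge0$ are linearly independent, and
$W>0$ on $[0,R)$. If $\Delta\hat s$ vanishes identically, the two states thus have
the same list of pair distances below $R$. Since $R\ge\rc$, they have the same
energy.

On the compact set of pairs of states with $|\Delta H|\ge E_0$, the function
$\Delta\hat s$ therefore has finitely many zeros in $J$, and it depends
continuously on the pair. By compactness, there is $\delta_1>0$ such that
$\{k\in J:|\Delta\hat s(k)|<\delta_1\}$ has length at most $\varepsilon/2$ for
every such pair. Condition on the event in (\ref{eq:drops}). By Fubini's theorem
and Markov's inequality, $|\Delta\hat s(k)|\ge\delta_1$ has conditional
probability at least $1/2$ for all $k$ outside a set of length at most
$\varepsilon$. For these $k$ we have $G_{\hat s(k)}(t)\ge\delta_1^2c_3w/2$.
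\hfill$\square$

\medskip
A yield stress is routinely found in simulations of dense athermal packings
\cite{maloney}. For completeness we give an example at $T=0$ in which it can be
proved, using Prandtl's stick--slip mechanism \cite{prandtl}. Let $\delta=10^{-3}$.
Choose a piecewise polynomial $U$ with $U'(r)=3r$ for $|r-1/4|\le0.01$ and
$U'(r)=r$ for $|r-3/4|\le0.01$. For $r\ge0.9$, let $f=-U'$ be supported within
$\delta/2$ of $r=1.01$, with $0\le f\le f(1.01)=4\delta$. Take an integer
$L\ge3$, and place the particles on two sheared copies of $\mathbb Z^3$ with
offset $\bm{r}$. Forces within each copy cancel, and
$\diff\bm{r}/\diff t=2\bm{F}_1+\gd z\bm{e}_x$.

In the ball $|\bm{r}-\bm{r}_*|\le2\delta$ around $\bm{r}_*=\bm{e}_x/4$, at most one
lattice point $\bm{c}$ acts through $f$, and
\begin{equation}
 \bm{F}_1=-4(\bm{r}-\bm{r}_*)+f(d)(\bm{r}-\bm{c})/d,\qquad d=|\bm{r}-\bm{c}| .
\end{equation}
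For $\gd\le1$ the velocity points inwards on the boundary of this ball, so the
ball supports a stationary distribution. For $0\le\gamma\le1/4$ the relevant
point is $\bm{c}=(\gamma,0,1)$. The distance $d_*=|\bm{r}_*-\bm{c}|$ decreases from
$\sqrt{17}/4$ to 1, and the formula for $\bm{F}_1$ gives
\begin{equation}
 |d_*-d+f(d)/4|\le|\bm{F}_1|/4 .
\end{equation}
The distance $d$ must pass through $1.01$, where $d-f/4=1.01-\delta$, and later
through $1.01-\delta/2$, where $f=0$. Since $d_*$ decreases, $|\bm{F}_1|\ge\delta$
at one of these two times. The time derivative of $\bm{F}_1$ is bounded, so each
period dissipates at least a fixed energy per particle. By (\ref{eq:diss}),
$\tau\ge\tau_0>0$ for all $\gd\le1$. For fixed $R$, neither $\tau$ nor
$\hat s(k)$ depends on $L$. Theorem 4 then shows that the limiting exponent
$\alpha=2$ of theorem 3 is attained by $\hat s(k)$ for arbitrarily large $N$.

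\section{Concluding Remarks}
Two problems remain open. The first is the spectrum below the shear rate. We have
derived neither the $1/f$ regime of the ordered phase nor the flat spectrum of the
fluid, and we can offer only a conjecture for the former. A Bragg peak is carried
out of the first ring in a time of order $1/(\gd|q_x|)$. If peaks are created at
a rate that is smooth and non-zero at $q_x=0$, their lifetimes have a density
decaying as $t^{-2}$. Independent pulses with such durations have a $1/f$
spectrum. Whether this picture applies could be tested by recording the lifetimes
of individual peaks.

The second problem is to cover the thermal ordered phase completely. Theorems 1
to 3 hold at any temperature. We have not proved, however, that an ordered state
exists in the thermodynamic limit at $T>0$, a question that is open for realistic
potentials even in equilibrium. Theorem 4 has constants that depend on $N$, and its
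condition $T\le\gd^2$ excludes the parameters of \cite{ms08}. Its lower bound
concerns $\hat s(k)$ and not the single number $\sm$, because we cannot exclude
rearrangements that change the shape of the peak but not its height.
Furthermore, the stress of a solid at fixed $T>0$ is expected to vanish very
slowly as $\gd\to0$ \cite{sausset}. The yield stress relevant to simulations is
therefore a plateau of the flow curve, to which the non-asymptotic bound
(\ref{eq:bound}) still applies.

To summarize, we have derived two $\omega^{-2}$ laws for colloidal suspensions
under shear flow. The law for the cumulated structure factor holds exactly when
there are moving Bragg peaks, which the time-averaged structure factor cannot
show, and its amplitude is the static quantity (\ref{eq:Q}). The law for the
structure factor itself, from the shear rate up to microscopic frequencies,
requires a yield stress. In a finite system at low temperature it is equivalent
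to one.

\end{document}
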